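# Rigidity and lifts of deformation subspaces of $p$-divisible groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu constructed formal Lie groups inside the deformation space $\mathcal D$ of a $p$-divisible group $D$ from square zero modules of endomorphisms, and he gave sufficient conditions for lifting them to the Witt vectors. We prove a necessary and sufficient lifting criterion, for non-commutative Lie algebras as well and for arbitrary ramification $e$. The lifts are smooth if $e\le p-1$, and this bound is sharp. Every integral lift that is stable under enough automorphisms of $D$ is one of ours. This follows from a rigidity theorem for closed formal subschemes of $\mathcal D$, possibly non-reduced or of mixed characteristic, which extends the orbital rigidity theorem of Chai–Oort and whose hypothesis is optimal. We also classify the $p$-divisible formal groups in $\mathcal D$ that have enough symmetries. As applications, we answer part (a) of Vasiu's Main Problem in the negative and we determine which local Traverso strata of $p$-divisible groups lift equivariantly.

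**KEY WORDS:** $p$-divisible groups, deformation spaces, formal Lie groups, central leaves, rigidity, period maps.

**MSC 2020:** 11G18, 14F30, 14G35, 14L05.

## 1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Put $W:=W(k)$ and $B(k):=W[1/p]$. Let $D$ be a $p$-divisible group over $k$, let $\mathcal D=\operatorname{Spf}R$ be its deformation space over $W$, and let $x_0$ be the closed point of $\mathcal D$. The letter $O$ always denotes a complete noetherian local $W$-algebra with residue field $k$.

Let $\mathcal C_k\subseteq\mathcal D_k$ be the *local Traverso stratum* (or central leaf), that is, the reduced locus over which the geometric fibres of the universal deformation are isomorphic to $D$. A closed formal subscheme of $\mathcal D_k$ is *geometrically constant* if it is supported on $\mathcal C_k$.

To suitable modules $E$ of endomorphisms of the Dieudonné module with $E^2=0$, Vasiu attaches $p$-divisible formal groups $\mathcal G_k^E\subseteq\mathcal C_k$ [Va, Thm. 1.5]. Under two more axioms he lifts them to $W$ [Va, Thm. 1.6]. His Main Problem [Va, 1.10] asks in part (a) for a canonical formal Lie group structure on $\mathcal C_k$, and in part (c) for a classification of the natural formal Lie groups in $\mathcal D_k$ and $\mathcal D$. Our goal is to find the exact range of these constructions.

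**1.1. Slopes.** Let $(M,\phi)$ be the dual of the contravariant Dieudonné module of $D$. Transposition identifies $\operatorname{End}(M)$ with the corresponding object of [Va]. Let $\alpha_1<\dots<\alpha_m$ be the slopes of $D$, and write $M[1/p]=\bigoplus M_i$ with $M_i$ of slope $-\alpha_i$. The part of $\operatorname{End}(M)[1/p]$ of negative slopes is
$$L_-=\bigoplus_{i<j}\operatorname{Hom}(M_i,M_j).$$
A *Lie subisocrystal* is a $\phi$-stable Lie subalgebra $\mathfrak e$ of $L_-$. Let $c(\mathfrak e)$ be minus the sum of its slopes, counted with multiplicity.

The letter $\Gamma$ denotes a closed subgroup of $\operatorname{Aut}(D)$, and $\mathfrak g\subseteq\operatorname{End}(D)[1/p]$ denotes its Lie algebra. Choose $h>0$ with all $h\alpha_i\in\mathbb Z$, and let $\lambda(a)$ act on $M_i$ by $a^{h\alpha_i}$. Put $\Gamma_0:=\lambda(\mathbb Z_p^\times)\cap\operatorname{Aut}(D)$. It is a central subgroup of $\operatorname{Aut}(D)$.

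**1.2. Tate-linear subschemes.** Each Lie subisocrystal $\mathfrak e$ defines a formal group $\mathcal U_{\mathfrak e}$ over $W$ of unipotent self-quasi-isogenies of $D$, which acts on $\mathcal D$. The orbit of $x_0$ is a smooth closed formal subscheme $\mathcal G_k^{\mathfrak e}$ of $\mathcal C_k$ of dimension $c(\mathfrak e)$, and $\mathcal G_k^{L_-}=\mathcal C_k$. If $\mathfrak e$ is abelian, then $\mathcal G_k^{\mathfrak e}$ is a $p$-divisible formal group. If $\mathfrak e=E[1/p]$ with $E^2=0$, then it is Vasiu's $\mathcal G_k^E$ (see 6.1).

The *envelope* of a non-empty reduced closed formal subscheme $Y$ of $\mathcal C_k$ is the smallest $\mathfrak e$ with $Y\subseteq\mathcal G_k^{\mathfrak e}$. For $z\in\mathcal D(O)$, let $\mathcal G_z^{\mathfrak e}\subseteq\mathcal D_O$ be the schematic image of the orbit map $\mathcal U_{\mathfrak e,O}\to\mathcal D_O$, $u\mapsto uz$.

**1.3. Earlier work.** The action in 1.2 comes from Caraiani–Scholze [CS] and Kim [Kim]. The subschemes $\mathcal G_k^{\mathfrak e}$ are due to Chai–Oort [CO], [Ch2] and to D'Addezio–van Hoften [DvH].

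The orbital rigidity theorem of [CO], [Ch2] extends [Ch1]. It says that an integral $\Gamma$-stable closed formal subscheme of $\mathcal G_k^{\mathfrak e}$ is again of this type, provided that $\mathfrak g$ has no trivial subquotient on $\mathfrak e$. These results concern characteristic $p$, and Grammatica [Gra] names a theory in mixed characteristic as a goal. Besides [Va], lifts have been studied at $\mu$-ordinary points by Moonen [Mo], Shankar–Zhou [SZ], and Graham–van Hoften–Howe [GHH].

**1.4. Axioms.** We say that $\Gamma$ is *large for* $\mathfrak e$ if it normalizes $\mathfrak e$ and

**(i)** $\mathfrak e=[\mathfrak g,\mathfrak e]+[\mathfrak e,\mathfrak e]$.

Every open subgroup of $\Gamma_0$ is large for every $\mathfrak e$.

Suppose that $O$ is the ring of integers of a finite extension $K$ of $B(k)$, and let $z\in\mathcal D(O)$. The Hodge filtration of the corresponding lift $D_z$ defines $\mathrm{Fil}^1\subseteq\mathrm{Fil}^0\subseteq\operatorname{End}(M)_K$. Let $\nu_z$ be the projection onto $\operatorname{End}(M)_K/\mathrm{Fil}^0$, which is the tangent space of the generic fibre at $z$. As $\operatorname{End}(M)[1/p]$ is weakly admissible, we have
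$$\dim\nu_z(\mathfrak e_K)\ \ge\ c(\mathfrak e)+\dim(\mathfrak e_K\cap\mathrm{Fil}^1).\tag{1}$$
We say that the pair $(\mathfrak e,z)$ is *admissible* if

**(ii)** $\dim\nu_z(\mathfrak e_K)=c(\mathfrak e)$.

Equivalently, $\mathfrak e$ is a weakly admissible subobject and $\mathfrak e_K\cap\mathrm{Fil}^1=0$.

**1.5. Basic Theorem A (rigidity).** *Let $Y$ be a non-empty, reduced, $\Gamma$-stable closed formal subscheme of $\mathcal C_k$, with envelope $\mathfrak e$. The following are equivalent.*

**(i)** *The group $\Gamma$ is large for $\mathfrak e$.*

**(ii)** *For every $O$ the following holds. If a closed formal subscheme $\mathcal Z$ of $\mathcal D_O$ is stable under an open subgroup of $\Gamma$, and if all its irreducible and embedded components contain $Y$, then $\mathcal Z$ is stable under $\mathcal U_{\mathfrak e}$.*

Here $\mathcal Z$ need not be reduced or flat, and its special fibre need not be geometrically constant. If $Y$ is irreducible and $\Gamma$ is large, the choice $\mathcal Z=Y$ gives $Y=\mathcal G_k^{\mathfrak e}$. This case contains the theorem of Chai–Oort recalled in 1.3, which we do not use.

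**1.6. Basic Theorem B (lifts).** *Let $O$ be the ring of integers of an extension $K$ of $B(k)$ of finite degree $e$. Let $z\in\mathcal D(O)$, let $\mathfrak e$ be a Lie subisocrystal, and put $c:=c(\mathfrak e)$. Then the reduced special fibre of $\mathcal G_z^{\mathfrak e}$ is $\mathcal G_k^{\mathfrak e}$ if and only if $(\mathfrak e,z)$ is admissible. In this case the following hold.*

**(a)** *The normalization of $\mathcal G_z^{\mathfrak e}$ is $\operatorname{Spf}O[[y_1,\dots,y_c]]$, and it has the same generic fibre as $\mathcal G_z^{\mathfrak e}$. It is a $p$-divisible formal group if $\mathfrak e$ is abelian.*

**(b)** *If $e\le p-1$, then $\mathcal G_z^{\mathfrak e}$ is a smooth lift of $\mathcal G_k^{\mathfrak e}$. For every $O$ with $e\ge p$, there are $D$ and an admissible pair for which $\mathcal G_z^{\mathfrak e}$ is not smooth.*

**(c)** *Suppose that $\Gamma$ normalizes $\mathfrak e$. Then $\mathcal G_z^{\mathfrak e}$ is stable under an open subgroup of $\Gamma$ if and only if $\nu_z(\mathfrak g)\subseteq\nu_z(\mathfrak e_K)$.*

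*Conversely, let $\mathcal Z\subseteq\mathcal D_O$ be an integral closed formal subscheme through $z$ whose reduced special fibre is geometrically constant, with envelope $\mathfrak e$. If $\mathcal Z$ is stable under a group which is large for $\mathfrak e$, then $(\mathfrak e,z)$ is admissible and $\mathcal Z=\mathcal G_z^{\mathfrak e}$.*

**1.7. Basic Theorem C (formal Lie groups).** *Let $O$ be arbitrary. Let $\mathcal F\subseteq\mathcal D_O$ be a closed formal subscheme with a structure of formal Lie group over $O$, with origin $z$. Suppose that $\Gamma$ preserves $\mathcal F$ and its group law, and that one of the following holds:*

**(i)** *$\mathcal F_k$ is geometrically constant and $\Gamma$ is large for its envelope;*

**(ii)** *$\mathcal F_k$ is a $p$-divisible formal group whose isocrystal has no non-zero $\mathfrak g$-coinvariants.*

*Then $\mathcal F_k=\mathcal G_k^{\mathfrak e}$ with $\mathfrak e$ abelian, $\mathcal F=\mathcal G_z^{\mathfrak e}$ is $p$-divisible, and its law is determined by the rule $(uz)*(u'z)=uu'z$ for points $u,u'$ of $\mathcal U_{\mathfrak e}$.*

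In case (ii), geometric constancy is part of the conclusion.

**1.8. Basic Corollary.** **(a)** *The stratum $\mathcal C_k$ has a formal Lie group structure invariant under an open subgroup of $\Gamma_0$ if and only if $m\le2$.*

**(b)** *If some $M_j$ with $1<j<m$ is not simple, then no formal Lie group structure on $\mathcal C_k$ has all the groups $\mathcal G_k^E$ as subgroups. If all these $M_j$ are simple and $D$ is a product of isoclinic groups, then such a structure exists.*

**(c)** *The stratum $\mathcal C_k$ is the reduced special fibre of a flat closed formal subscheme of $\mathcal D_O$ stable under a group large for $L_-$, for some $O$ as in 1.6, if and only if $D$ has at most one slope in $(0,1)$. In this case it has a smooth $\Gamma_0$-stable lift over $W$. The group can be taken open in $\operatorname{Aut}(D)$ if and only if $D$ is ordinary.*

A canonical structure is invariant under $\operatorname{Aut}(D)$. Thus part (a) of the Main Problem has a negative answer whenever $D$ has three or more slopes. By 1.8 (b), even its non-canonical form fails for $\mathbb Q_p/\mathbb Z_p\times X^2\times\mu_{p^\infty}$, where $X$ has height $2$ and slope $1/2$.

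**1.9. Example.** Let $D=D_1\times D_2\times D_3$, with isoclinic factors of increasing slopes, and let $\Gamma=\mathbb Z_p^\times$ act on $D_2$ only. Its weights on $L_-$ are $1,-1,0$. Thus $\Gamma$ is large for $L_-$, although the hypothesis of Chai–Oort fails.

**1.10. On contents.** Section 2 collects complements on the groups $\mathcal U_{\mathfrak e}$. Sections 3, 4, and 5 prove the Basic Theorems A, B, and C. Section 6 proves the Basic Corollary. The proof of Theorem A compares the jets of the translates of $\mathcal Z$ and uses noetherian stabilization. Antecedents of this idea are the higher Gauss maps of Abramovich–Voloch [AV] and Gromov's work on rigid structures [Gro].

We do not treat part (b) of the Main Problem. In part (c) we leave aside the formal Lie groups which are neither geometrically constant nor $p$-divisible.

## 2. Complements on unipotent formal groups

Let $C$ and $\Omega$ be completed algebraic closures of $k((T))$ and $B(k)$, with rings of integers $\mathcal O_C$ and $\mathcal O_\Omega$. We write $k[[t^{1/p^\infty}]]$ for the $(t)$-adic completion of $k[t_1^{1/p^\infty},\dots,t_c^{1/p^\infty}]$. Points with values in topological rings are continuous. Quotients are fpqc quotients.

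**2.1. Universal covers.** Let $\mathfrak v$ be an isocrystal with slopes in $[-1,0)$, and let $H$ be a connected $p$-divisible group over $k$ with covariant isocrystal $\mathfrak v$. For a $W$-algebra $B$ in which $p$ is nilpotent, put $\mathcal L(\mathfrak v)(B):=\varprojlim_pH(B/p)$. We use the following facts from [SW, Sects. 3.1, 3.2, 3.5] and [CS, Sects. 4.1, 4.2]; see also [DvH, Sect. 4].

**(i)** The functor $\mathcal L(\mathfrak v)$ is exact in $\mathfrak v$ and insensitive to nilpotent thickenings of $B$. It is represented by $\operatorname{Spf}W(k[[t^{1/p^\infty}]])$, with $c(\mathfrak v)$ variables. It is the universal cover of every lift of $H$.

**(ii)** The set $\mathcal L(L_-)(B)$ consists of the quasi-endomorphisms of $D_{B/p}$ that vanish modulo a nilpotent ideal. Over $k$, the subfunctor of endomorphisms lies between $p^nT_pH$ and $p^{-n}T_pH$ for some $n$. This identification is compatible with crystalline realizations, so composition is induced by the product of $L_-$.

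**(iii)** If $B$ is $p$-adically complete and $p$-torsion free, the crystalline realization gives a map $\theta:\mathcal L(\mathfrak v)(B)\to\mathfrak v\otimes B[1/p]$. For any lift of $H$ to $B$, the map $\theta$ modulo $\mathrm{Fil}^0$ is the logarithm of that lift.

We add one consequence.

**(iv)** The set $\theta(\mathcal L(\mathfrak v)(\mathcal O_\Omega))$ spans $\mathfrak v_\Omega$.

Indeed, for simple $\mathfrak v$ the span is non-zero by (iii), and it is stable under $\operatorname{End}(\mathfrak v,\phi)\otimes\Omega=\operatorname{End}(\mathfrak v_\Omega)$.

**2.2. The action.** Put $\mathcal U_{\mathfrak e}:=\exp\mathcal L(\mathfrak e)=\operatorname{Spf}W(P_{\mathfrak e})$. For $\mathfrak e=L_-$ we write simply $\mathcal U$ and $P$. The space $\mathcal D$ is the completion of the Rapoport–Zink space of $D$ at its base point [RZ, Thm. 2.16]. Hence $\mathcal U\rtimes\operatorname{Aut}(D)$ acts on it by changing the quasi-isogeny. An element fixes a point if and only if it lifts to an automorphism of the corresponding $p$-divisible group.

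By Drinfeld's rigidity lemma [Ka, Lemma 1.1.3], an open subgroup of $\operatorname{Aut}(D)$ acts trivially on any given infinitesimal neighbourhood of $x_0$. By the same lemma, $\exp(p^n\xi)x\to x$ for $\xi\in\mathcal L(L_-)(\mathcal O_\Omega)$ and $x\in\mathcal D(\mathcal O_\Omega)$.

The period map $\operatorname{per}$, from the generic fibre of $\mathcal D$ to a Grassmannian of $M[1/p]$, is étale [RZ, Prop. 5.17]. It commutes with $\operatorname{Aut}(D)$, and $\operatorname{per}(ux)=\theta(u)\operatorname{per}(x)$.

A *lattice* in $\mathcal U_{\mathfrak e,k}$ is a closed subgroup scheme $\mathcal N$ with $p^nT_pH\subseteq\log\mathcal N\subseteq p^{-n}T_pH$ for some $n$, where $H$ corresponds to $\mathfrak e$. The stabilizer of $x_0$ is a lattice, by 2.1 (ii). Its conjugates under the powers of $\lambda(p)$ form a directed family with union $\mathcal U_{\mathfrak e,k}$.

The next lemma is essentially in [Ch2] and [DvH]. We include a proof.

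**2.3. Lemma.** *If $\mathcal N$ is a lattice, then $\mathcal U_{\mathfrak e,k}/\mathcal N\cong\operatorname{Spf}k[[t_1,\dots,t_{c(\mathfrak e)}]]$ and $P_{\mathfrak e}=k[[t^{1/p^\infty}]]$. For $a\ge0$, the ideal $(t^{1/p^a})$ defines a subgroup $\mathcal N_a$ whose ring of right invariants is $k[[t^{1/p^a}]]$.*

*Proof:* We use induction on the nilpotency class, allowing quotients of $\mathfrak e$. In the abelian case the quotient is a $p$-divisible formal group isogenous to $H$.

In general, let $\mathfrak z$ be the centre of $\mathfrak e$. The quotient for $\mathfrak e$ is a torsor over the quotient for $\mathfrak e/\mathfrak z$, under the quotient for $\mathfrak z$. The latter is a formal Lie group. So the obstructions to extending the section at the origin to the infinitesimal neighbourhoods lie in $H^1$ of quasi-coherent sheaves on affine schemes. They vanish, and the torsor is trivial. This proves the first assertion.

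Applying the inverse powers of the Frobenius of $P_{\mathfrak e}$, we see that $\mathcal N_a$ is a subgroup with quotient $\operatorname{Spf}k[[t^{1/p^a}]]$.

Each element of the augmentation ideal of $\mathcal O(\mathcal N)$ is nilpotent, so it vanishes on $\mathcal N_a$ for large $a$. The regular representation of $\mathcal N$ is a union of finite dimensional ones. Hence each function on $\mathcal N$ is $\mathcal N_a$-invariant for large $a$, that is, $P_{\mathfrak e}/(t)=\bigcup_ak[t^{1/p^a}]/(t)$. As $(t)$ is an ideal of definition, we conclude by applying powers of Frobenius and passing to the limit. $\square$

**2.4. The subschemes $\mathcal G_k^{\mathfrak e}$.** Take for $\mathcal N$ the stabilizer of $x_0$. Then $\mathcal G_k^{\mathfrak e}:=\mathcal U_{\mathfrak e,k}/\mathcal N\to\mathcal D_k$ is a monomorphism, hence a closed embedding.

The universal $p$-divisible group becomes constant over $P_{\mathfrak e}$, which is faithfully flat over $k[[t]]$. Thus $\mathcal G_k^{\mathfrak e}\subseteq\mathcal C_k$. As $\mathcal C_k$ is smooth of dimension $c(L_-)$ [Va, Sect. 5], we get $\mathcal G_k^{L_-}=\mathcal C_k$.

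By Lemma 2.3 we may identify $\mathcal G_k^{\mathfrak e}(\mathcal O_C)=\mathcal U_{\mathfrak e}(\mathcal O_C)$. Reduced closed formal subschemes of $\mathcal C_k$ are determined by their $\mathcal O_C$-points. Hence envelopes exist.

**2.5. Lemma.** *Let $Y$ and $\mathfrak e$ be as in 1.5, with $\Gamma$ large for $\mathfrak e$. Let $\mathcal S$ be a closed formal subgroup of $\mathcal U_{\mathfrak e,k}$. Suppose that for each $u\in Y(\mathcal O_C)$ we have $\gamma u\gamma^{-1}u^{-1}\in\mathcal S(\mathcal O_C)$ for all $\gamma$ in some open subgroup of $\Gamma$. Then $\mathcal S=\mathcal U_{\mathfrak e,k}$.*

*Proof:* Let $\mathfrak e^i$ be the lower central series of $\mathfrak e=\mathfrak e^1$, and put $\mathfrak v_i:=\mathfrak e^i/\mathfrak e^{i+1}$. Let $\mathcal S_i\subseteq\mathcal L(\mathfrak v_i)_k$ be the image sheaf of $\mathcal S\cap\mathcal U_{\mathfrak e^i,k}$. Intersecting $\mathcal S$ with lattices, we see that $\mathcal S_i$ is a directed union of profinite group schemes.

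By Dieudonné theory, $\mathcal S_i$ corresponds to a $W$-submodule of $\mathfrak v_i$ stable under $p\phi$ and $\phi^{-1}$. As $W$ is complete, this module is the sum of its largest $B(k)$-subspace $\mathfrak b_i$ and a finitely generated module. Therefore $\mathcal L(\mathfrak b_i)_k\subseteq\mathcal S_i$, and the image of $\mathcal S_i$ in $\mathcal L(\mathfrak v_i/\mathfrak b_i)_k$ lies in a lattice. A lattice has no non-zero $\mathcal O_C$-point, and its groups of points contain no non-zero $\mathbb Q_p$-vector space.

Let $u\in Y(\mathcal O_C)$, with image $\xi\in\mathcal L(\mathfrak v_1)(\mathcal O_C)$. By the above, $(\gamma-1)\xi\in\mathcal L(\mathfrak b_1)(\mathcal O_C)$ for $\gamma$ near $1$. The $\mathbb Q_p$-span of these operators $\gamma-1$ is finite dimensional, hence closed, so it contains the image of $\mathfrak g$. Thus $\xi$ is a point of $\mathcal L(\mathfrak b')$, where
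$$\mathfrak b':=\{v\in\mathfrak v_1:\mathfrak gv\subseteq\mathfrak b_1\}.$$
As $\mathfrak e$ is the envelope of $Y$, we get $\mathfrak b'=\mathfrak v_1$. Largeness now gives $\mathfrak b_1=\mathfrak v_1$.

Suppose that $\mathfrak b_i=\mathfrak v_i$. Taking commutators in $\mathcal S$, we see that the $\mathbb Q_p$-bilinear map
$$\mathcal L(\mathfrak v_1)_k\times\mathcal L(\mathfrak v_i)_k\to\mathcal L(\mathfrak v_{i+1}/\mathfrak b_{i+1})_k$$
has values in a lattice. So it is zero. We evaluate it on $\mathcal O_\Omega/p$ and use 2.1 (iv) to get $\mathfrak b_{i+1}\supseteq[\mathfrak v_1,\mathfrak v_i]=\mathfrak v_{i+1}$. By induction $\mathcal S_i=\mathcal L(\mathfrak v_i)_k$ for all $i$, and the Lemma follows. $\square$

## 3. The proof of the Basic Theorem A

**3.1. A setting.** Since $O$ is a quotient of a power series ring over $W$, we may assume that it is such a ring. Write $\mathcal D_O=\operatorname{Spf}Q$, where $Q=W[[x_1,\dots,x_N]]$ has maximal ideal $\mathfrak m$. Let $\mathcal Z=\operatorname{Spf}A$ with $A=Q/I$.

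For a perfect $k$-algebra $B$ and a finite $Q$-module $G$, put $Q_B:=W(B)[[x]]$ and
$$G_B:=G\otimes_QQ_B=\varprojlim_n\,(G/\mathfrak m^nG)\otimes_WW(B).$$
This is exact in $G$ by the Artin–Rees lemma.

A *test ring* is a perfect $k$-algebra which is complete for the adic topology of a finitely generated ideal. If $B$ is a test ring, then each $u\in\mathcal U(B)=\mathcal U(W(B))$ induces a $W(B)$-linear automorphism $u^*$ of $Q_B$. Let
$$\mathcal S(B):=\{u\in\mathcal U(B):u^*(I_B)=I_B\}.$$

Each $(A/\mathfrak m^nA)\otimes W(B)$ is a finite sum of modules $W_j(B)$. So $\mathcal S$ is defined by the vanishing of a set of elements of $P$. It is represented by the quotient of $P$ by the closed ideal generated by their $p$-power roots, which is a test ring. Test rings are stable under completed tensor products. Hence $\mathcal S$ is a closed formal subgroup of $\mathcal U_k$. The subscheme $\mathcal Z$ is stable under $\mathcal U_{\mathfrak e}=\operatorname{Spf}W(P_{\mathfrak e})$ if and only if $\mathcal U_{\mathfrak e,k}\subseteq\mathcal S$.

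For $u\in\mathcal U(\mathcal O_C)$, let $\tau_u$ be the composite of $u^*$ with the inclusion $Q_{\mathcal O_C}\subseteq Q_C$. Put $I_u:=\tau_u(I)Q_C$. This ideal of the noetherian ring $W(C)[[x]]$ describes the formal germ of $\mathcal Z$ at $ux_0$, moved to the origin.

Finally, write $\mathcal C_k=\operatorname{Spf}k[[t]]$, so that $P=k[[t^{1/p^\infty}]]$.

**3.2. Lemma.** *Fix $n$ and a decomposition $Q/\mathfrak m^n=\bigoplus_jW_{n_j}(k)$. Let $u\in\mathcal U(P)$ be the universal point. There is an integer $a$ such that, for every $f\in Q$, all Witt components of the image of $u^*f$ in $\bigoplus_jW_{n_j}(P)$ lie in $k[[t^{1/p^a}]]$.*

*Proof:* For a $k$-algebra $B$, put $B_n:=(Q/\mathfrak m^n)\otimes_WW_n(B)$. It is a nilpotent thickening of $B$, so $\mathcal U(B)$ acts on $\mathcal D_O(B_n)$. Let $\iota\in\mathcal D_O(B_n)$ be the tautological point.

The finitely many Witt components of the elements $u^*x_i-x_i$ modulo $\mathfrak m^n$ lie in the augmentation ideal of $P$. Hence they lie in $(t^{1/p^a})$ for some $a$. Thus $\mathcal N_a(B)$ fixes $\iota$, and for $v\in\mathcal U(B)$ the point $v\iota$ depends only on the coset $v\mathcal N_a(B)$. Therefore the components in the statement are right $\mathcal N_a$-invariant, and Lemma 2.3 applies. $\square$

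**3.3. Lemma.** *Let $u\in\mathcal U(\mathcal O_C)$. If the point $ux_0$ lies on all irreducible and embedded components of $\mathcal Z$, then $\tau_u^{-1}(I_u)=I_{\mathcal O_C}$.*

*Proof:* Let $\mathfrak p\subset Q$ be the kernel of the point $ux_0:Q\to\mathcal O_C$. Put $\bar A:=Q/\mathfrak p$ and $\bar T:=Q_C/\tau_u(\mathfrak p)Q_C$. Choose a Noether normalization $k[[s_1,\dots,s_d]]\subseteq\bar A$, and let $\bar s_i\in\mathcal O_C$ be the value of $s_i$ at the point. Note that $\mathcal O_C[[s]]=\mathcal O_C[[s-\bar s]]$.

The maximal ideal of $\bar T$ is generated by the images of the $x_i$ minus their values at the point. Modulo $(s-\bar s)$, all elements of $k[[s]]$ become constants, so the $x_i$ become algebraic over $C$. Hence $\bar T$ is finite over $C[[s-\bar s]]$.

On the other hand, $\dim\bar T\ge\dim Q_C-\operatorname{ht}\mathfrak p=d$. Thus $\dim\bar T=d$. It follows that $C[[s-\bar s]]\to\bar T$ is injective, and that $\tau_u:Q_{\mathfrak p}\to Q_C$ is flat [Ma, Thm. 23.1].

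Call a finite $Q$-module $G$ *good* if the map $G_{\mathcal O_C}\to G\otimes_{Q,\tau_u}Q_C$ is injective. Both functors are exact, so submodules and extensions of good modules are good. We must show that $A$ is good.

As $k$ is algebraically closed, $\bar A_C$ is a domain [EGA, 7.5.7]. So its subring $\bar A_{\mathcal O_C}$ is a domain, finite over $\mathcal O_C[[s]]$. Every non-zero ideal of this domain meets $\mathcal O_C[[s]]$ non-trivially, and $\mathcal O_C[[s]]$ injects into $\bar T$. Hence $\bar A$ is good. So is every torsion free finite $\bar A$-module, as it embeds in a free one.

Put $\mathfrak q_j:=\ker(A\to A_{\mathfrak p}/\mathfrak p^jA_{\mathfrak p})$. Each $\mathfrak q_j/\mathfrak q_{j+1}$ is torsion free over $\bar A$, so each $A/\mathfrak q_j$ is good. By hypothesis $A\to A_{\mathfrak p}$ is injective, so $\bigcap\mathfrak q_j=0$. By Chevalley's lemma the $\mathfrak q_j$ tend to $0$ in the $\mathfrak m$-adic topology. Hence $\bigcap(\mathfrak q_j)_{\mathcal O_C}=0$, and $A$ is good. $\square$

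**3.4. Proposition.** *Suppose that $\mathcal Z$ is $\Gamma$-stable, and let $u$ be as in Lemma 3.3. Then $\gamma u\gamma^{-1}u^{-1}\in\mathcal S(\mathcal O_C)$ for all $\gamma$ in an open subgroup of $\Gamma$.*

*Proof:* The coordinates $t$ identify $\mathcal U(\mathcal O_C)$ with an open unit polydisc over $C$. Conjugation by $\gamma$ corresponds to the action of $\gamma$ on $\mathcal C_k$. Choose $\rho\in|C^\times|$ with $\rho<1$ such that the polydisc $\mathbb B=\{\max|t_i|\le\rho\}$ contains $u$. It is $\Gamma$-stable. Put
$$T_n:=\{v\in\mathbb B:\ I_v\subseteq I_u+\mathfrak m^nQ_C\}.$$

The module $Q_C/(I_u+\mathfrak m^nQ_C)$ is a finite sum of modules $W_j(C)$. For $f\in I$, the Witt components of the image of $\tau_v(f)$ in it are polynomials over $C$ in the functions of Lemma 3.2. We raise them to the power $p^a$ and find that $T_n$ is the zero set of a family of elements of $k[[t]]\otimes_kC$. These are rigid analytic functions on $\mathbb B$.

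The Tate algebra of $\mathbb B$ is noetherian, so the decreasing sequence $(T_n)$ is stationary. By Krull's intersection theorem, there is $n$ such that $I_v\subseteq I_u$ for all $v\in T_n$.

Let $\Gamma'\subseteq\Gamma$ be the open subgroup which acts trivially on $Q/\mathfrak m^n$. Take $\gamma\in\Gamma'$ and put $v:=\gamma u\gamma^{-1}$. As $\gamma^*I=I$, we have
$$I_v=(\gamma^{-1})^*I_u\subseteq I_u+\mathfrak m^nQ_C.$$
Hence $(\gamma^{-1})^*I_u\subseteq I_u$. The same holds for $\gamma^{-1}$ in place of $\gamma$, so $I_v=I_u$.

Put $g:=vu^{-1}$. Then $\tau_u(g^*I)=\tau_v(I)\subseteq I_u$, so $g^*I\subseteq I_{\mathcal O_C}$ by Lemma 3.3. That Lemma applies also to $v$, since $vx_0=\gamma ux_0$ and $\gamma$ permutes the components of $\mathcal Z$. This gives the same inclusion for $g^{-1}$. Thus $g\in\mathcal S(\mathcal O_C)$. $\square$

**3.5. Proof that (i) implies (ii).** We may replace $\Gamma$ by an open subgroup, so we assume that $\mathcal Z$ is $\Gamma$-stable. By Proposition 3.4, the group $\mathcal S\cap\mathcal U_{\mathfrak e,k}$ satisfies the hypothesis of Lemma 2.5. Hence $\mathcal U_{\mathfrak e,k}\subseteq\mathcal S$. $\square$

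**3.6. Lemma.** *Assume 1.5 (ii). Then a rational function on $\mathcal G_k^{\mathfrak e}$ which is invariant under an open subgroup of $\Gamma$ is constant.*

*Proof:* Write $\mathcal G_k^{\mathfrak e}=\operatorname{Spf}A_0$, let $F$ be the fraction field of $A_0$, and let $a/b\in F$ be the function. Take $O:=k[s_1,s_2]/(s_1,s_2)^2$. Let $\mathcal Z\subseteq\operatorname{Spf}(A_0\otimes O)$ be defined by the ideal
$$(A_0s_1\oplus A_0s_2)\cap F\cdot(as_1+bs_2).$$
It is stable under the open subgroup. Its ring is torsion free over $A_0$, so its only component is $\mathcal G_k^{\mathfrak e}$. Hence $\mathcal Z$ is $\mathcal U_{\mathfrak e}$-stable.

This gives $a(ux)b(x)=b(ux)a(x)$ on $\mathcal U_{\mathfrak e,k}\times\mathcal G_k^{\mathfrak e}$. Pulling back to $\mathcal U_{\mathfrak e,k}^2$ and changing variables, we get $a\otimes b=b\otimes a$. Thus $a/b\in k$. $\square$

**3.7. Proof that (ii) implies (i).** An open subgroup of $\Gamma$ acts trivially on $\mathfrak w:=\mathfrak e/([\mathfrak g,\mathfrak e]+[\mathfrak e,\mathfrak e])$. Let $H_{\mathfrak w}$ be the quotient of $\mathcal L(\mathfrak w)_k$ by the image of the stabilizer of $x_0$. We obtain an epimorphism
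$$\mathcal G_k^{\mathfrak e}\to H_{\mathfrak w}\tag{2}$$
which is invariant under this open subgroup. By Lemma 3.6 it is constant. Hence $\mathfrak w=0$. $\square$

## 4. The proof of the Basic Theorem B

Let $\pi$ be a uniformizer of $O$. Put $P_O:=W(P_{\mathfrak e})\otimes_WO$, and write $\mathcal G_z^{\mathfrak e}=\operatorname{Spf}A$. As $A\subseteq P_O$, the ring $A$ is an $O$-flat domain. The special fibre of $\mathcal G_z^{\mathfrak e}$ contains $\mathcal G_k^{\mathfrak e}$.

Let $V$ be the orbit of $\operatorname{per}(z)$ under the algebraic group $\exp(\mathfrak e_K)$. It is smooth of dimension $\dim\nu_z(\mathfrak e_K)$.

**4.1. Necessity, and the converse statement.** We claim that always
$$\dim\nu_z(\mathfrak e_K)\le\dim A-1.\tag{3}$$

A non-zero element of $P_{\mathfrak e}$ has a unique monomial of least weight for suitable positive rational weights of the variables, which we may take arbitrarily small. Hence an element of $P_O\setminus\pi P_O$ is non-zero modulo $\pi$ at some $\mathcal O_\Omega$-point. So the points $x=uz$ with $u\in\mathcal U_{\mathfrak e}(\mathcal O_\Omega)$ are Zariski dense in $\operatorname{Spec}A$. By generic smoothness, we can choose one at which the generic fibre is smooth of dimension $\dim A-1$.

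For $\xi\in\mathcal L(\mathfrak e)(\mathcal O_\Omega)$, the points $\exp(p^n\xi)x$ lie on $\mathcal G_z^{\mathfrak e}$ and tend to $x$. Their periods are $\exp(p^n\theta(\xi))\operatorname{per}(x)$. Thus the tangent vector defined by $\theta(\xi)$ is tangent to $\mathcal G_z^{\mathfrak e}$ at $x$. By 2.1 (iv), these vectors span the tangent space of $V$ at $\operatorname{per}(x)$. This proves (3).

If the reduced special fibre of $\mathcal G_z^{\mathfrak e}$ is $\mathcal G_k^{\mathfrak e}$, then $\dim A-1=c$. By (1) and (3), the pair $(\mathfrak e,z)$ is admissible.

Let $\mathcal Z$ be as in the last paragraph of 1.6. By Theorem A it contains $\mathcal G_z^{\mathfrak e}$. So both have reduced special fibre $\mathcal G_k^{\mathfrak e}$, and $(\mathfrak e,z)$ is admissible. Both are integral of dimension $c+1$, so they are equal.

From now on, $(\mathfrak e,z)$ is admissible.

**4.2. The flat stabilizer.** A weakly admissible filtered isocrystal with filtration jumps in $\{-1,0\}$ comes from a $p$-divisible group over $O$ [Kis, Sect. 2.2]. Let $H$ be such a group for $\mathfrak e$. Its universal cover is $\mathcal L(\mathfrak e)_O$.

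In this subsection $B$ denotes a $p$-adically complete flat $O$-algebra. For $\xi\in\mathcal L(\mathfrak e)(B)$ the following are equivalent:

- some $p^n\xi$ lifts to an endomorphism of $D_{z,B}$;
- $\theta(\xi)\in\mathrm{Fil}^0$;
- the image of $\xi$ in $H(B)$ has logarithm zero;
- $\xi\in T_pH(B)[1/p]$.

The first equivalence is Grothendieck–Messing theory and the second is 2.1 (iii). The third holds because the logarithm is injective on $\ker(H(B)\to H(B/p^2))$.

We apply this to the universal point of $T_pH$. After rescaling by a power of $p$, we may assume that $T_pH$ acts on $D_z$ by endomorphisms. By descent we obtain pairings $H[p^b]\times D_z[p^b]\to D_z[p^b]$ for all $b$.

Suppose that $\exp\xi$ fixes $z$ over $B$. Then $\xi$ satisfies the four conditions. Its image in $H(B/\pi)$ is killed by a power of $p$ independent of $\xi$ and $B$, because the stabilizer of $x_0$ is a lattice. The same is then true in $H(B/p^2)$, hence in $H(B)$. So there is a fixed $a$ such that $\xi=p^{-a}\eta$ with $\eta\in T_pH(B)$.

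Choose $b$ such that the polynomial $p^b\exp(p^{-a}X)$, truncated at the height of $D$, has integral coefficients. For $\eta\in T_pH(B)$, the unipotent element $\exp(p^{-a}\eta)$ is an automorphism of $D_{z,B}$ if and only if $p^b\exp(p^{-a}\eta)$ kills $D_z[p^b]$. This is a closed condition on the image of $\eta$ in $H[p^b]$. As $B$ is flat, we may replace the corresponding closed subscheme by the closure $\Sigma$ of its generic fibre.

Thus, on the algebras $B$, the stabilizer of $z$ is represented by the flat $p$-adic formal scheme
$$\mathcal N:=\exp\big(p^{-a}(T_pH\times_{H[p^b]}\Sigma)\big)\subseteq\mathcal U_{\mathfrak e,O}.$$
By Yoneda's lemma $\mathcal N$ is a subgroup. As $\Sigma$ contains the zero section, $\mathcal N_k$ is a lattice.

**4.3. Sufficiency, and proof of (a).** The standard complex $\mathcal O(\mathcal U_{\mathfrak e,O}\times\mathcal N^\bullet)$ consists of $\pi$-adically complete flat $O$-modules. By Lemma 2.3, its reduction modulo $\pi$ is a surjective inverse limit of Amitsur complexes of faithfully flat maps. So this reduction has $H^0=k[[y_1,\dots,y_c]]$ and $H^1=0$. Hence invariants lift, and
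$$P_O^{\mathcal N}=O[[y_1,\dots,y_c]].$$
The ring $P_O$ is topologically free over $O[[y]]$, because this holds modulo $\pi$.

The orbit map factors through a morphism $f:\mathcal Y:=\operatorname{Spf}O[[y]]\to\mathcal D_O$. Its special fibre is the finite surjection $\mathcal U_{\mathfrak e,k}/\mathcal N_k\to\mathcal G_k^{\mathfrak e}$. Hence $O[[y]]$ is finite over $A$, and the reduced special fibre of $\mathcal G_z^{\mathfrak e}$ is $\mathcal G_k^{\mathfrak e}$.

Let $B$ be a finite flat $O$-algebra, and take two points of $\mathcal Y(B)$ with the same image under $f$. They lift to points $u,u'$ of $\mathcal U_{\mathfrak e}$ over a non-zero topologically free $B$-algebra $B'$. By 4.2 we have $u^{-1}u'\in\mathcal N(B')$, so the two points are equal.

We apply this to rings of integers and to dual numbers over them. The finite morphism defined by $A[1/p]\subseteq O[[y]][1/p]$ is therefore injective on geometric closed points and on tangent vectors. So this inclusion is an equality, and $O[[y]]$ is the normalization of $A$. If $\mathfrak e$ is abelian, then $\mathcal Y=H/\Sigma$. This proves (a).

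The same lifting of points shows that $\operatorname{per}$ maps the generic fibre of $\mathcal G_z^{\mathfrak e}$ to $V$. Both are smooth of dimension $c$, and $\operatorname{per}$ is étale. Hence:

**(∗)** *Near each of its points, the generic fibre of $\mathcal G_z^{\mathfrak e}$ coincides with $\operatorname{per}^{-1}(V)$.*

**4.4. Proof of (c).** If an open subgroup of $\Gamma$ preserves $\mathcal G_z^{\mathfrak e}$, we differentiate $\gamma\mapsto\operatorname{per}(\gamma z)$ and get $\nu_z(\mathfrak g)\subseteq\nu_z(\mathfrak e_K)$.

Conversely, assume this inclusion. The Lie algebra $\mathfrak h:=K\mathfrak g+\mathfrak e_K$ then equals $\mathfrak e_K+(\mathfrak h\cap\mathrm{Fil}^0)$. Hence $\gamma\operatorname{per}(z)\in V$ for $\gamma$ near $1$, and so $\gamma V=V$. By (∗), for $\gamma$ near $1$ the generic fibres of $\mathcal G_z^{\mathfrak e}$ and $\gamma\mathcal G_z^{\mathfrak e}$ have the same germ at $\gamma z$. These two formal schemes are integral, so they are equal.

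**4.5. Proof of (b): smoothness.** Let $e\le p-1$. Then $\pi^n/n!\in\pi O$ for $n\ge1$, so the Dieudonné crystal of $D_z$ has value $M\otimes O$ on $O$. By [Va, Lemma 3.2 (b)], there are $v_1,\dots,v_c\in\mathfrak e\cap\operatorname{End}(M)$ whose images in the tangent space of $\mathcal D_k$ are linearly independent.

The ideal $J:=\pi\cdot(w_1,\dots,w_c)$ of $O[[w]]$ has topologically nilpotent divided powers. The automorphism $\exp(\pi\sum w_iv_i)$ of $M\otimes O[[w]]$ is congruent to $1$ modulo $J$. We apply it to the Hodge filtration of $D_z$. By Grothendieck–Messing theory we obtain a morphism $\psi:\operatorname{Spf}O[[w]]\to\mathcal D_O$ such that:

- $\psi$ is congruent to $z$ modulo $J$;
- the periods of $\psi$ lie in $V$;
- at the origin, $d\psi(\partial/\partial w_i)=\pi\nu_z(v_i)$.

By (∗), and as $O[[w]]\subseteq K[[w]]$, the morphism $\psi$ factors through $\mathcal G_z^{\mathfrak e}$. By (a) and the normality of $O[[w]]$, we can write $\psi=f\circ\chi$ for a morphism $\chi$ to $\mathcal Y$.

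Modulo $\pi$, the morphism $\psi$ is constant, $f$ is finite, and $k[[w]]$ is reduced. So $\chi$ is constant modulo $\pi$, and $\pi^{-1}d\chi$ is an integral matrix. At the origin we have
$$df\circ\pi^{-1}d\chi=(\nu_z(v_1),\dots,\nu_z(v_c)),$$
and the right side has rank $c$ modulo $\pi$. Hence so does $df$. Thus $f$ is a closed embedding, and $\mathcal G_z^{\mathfrak e}=\mathcal Y$ is a smooth lift of $\mathcal G_k^{\mathfrak e}$.

**4.6. Proof of (b): sharpness.** Let $e\ge p$. By [TO], there are connected group schemes
$$G=\operatorname{Spec}O[X]/(X^p-\pi X),\qquad G'=\operatorname{Spec}O[X']/(X'^p-\pi^pX')$$
such that $X'\mapsto\pi X$ defines a homomorphism $G\to G'$. It is an isomorphism over $K$ and it is zero over $k$.

Embed $G$ and $G'$ in connected $p$-divisible groups $H$ and $H'$ over $O$ [BBM, Thm. 3.1.1]. Put $H'':=(H\times H')/G$, with $G$ embedded diagonally. The map $H\to H''$ has kernel $\ker(G\to G')$. So it is a closed embedding on generic fibres but not on special fibres. Its image is therefore not normal.

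Take $D_z:=\mathbb Q_p/\mathbb Z_p\times H''$. Let $\mathfrak e$ consist of the linear maps from the isocrystal of $\mathbb Q_p/\mathbb Z_p$ to that of $H_k$. Up to sign, the orbit map is the composite
$$\mathcal L(\mathfrak e)_O\to H\to H''=\operatorname{Ext}^1(\mathbb Q_p/\mathbb Z_p,H'')\subseteq\mathcal D_O.$$
So $\mathcal G_z^{\mathfrak e}$ is the image of $H$, which is not smooth. The pair $(\mathfrak e,z)$ is admissible by (1) and (3). $\square$

## 5. The proof of the Basic Theorem C

**5.1. Proposition.** *Let $H$ be a $p$-divisible formal group over $k$ on which $\Gamma$ acts continuously. Suppose that the isocrystal of $H$ has no non-zero $\mathfrak g$-coinvariants. Then every $\Gamma$-equivariant morphism $H\to\mathcal D_k$ factors through $\mathcal C_k$.*

Write $H=\operatorname{Spf}A$ with $A=k[[t]]$. Let $F$ be the fraction field of $A$, and let $\bar F$ be an algebraic closure of $F$. Translation by the generic point is the homomorphism
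$$i:A\to A\widehat\otimes A\subseteq\bar F\widehat\otimes A=:A',$$
whose first arrow is the coproduct. It extends to $F$. We view $F$ as a subring of $A'$ through $i$. Then $A'=\bar F[[t-\bar t]]$, where $\bar t$ is the image of $t$ in the coefficient field $\bar F$. The group $\operatorname{Aut}(\bar F/F)$ acts on $A'$ through the coefficients, and it fixes $F$.

For an $F$-isocrystal $\mathcal M$ over $A$, let $\mathcal M'$ be its pull back to $A'$. We use the following full faithfulness theorem of [DvH, Sects. 1.3 and 3], which extends a theorem of de Jong: *every horizontal section of $\mathcal M$ over $F$ is defined over $A$.* The descent argument below is in the spirit of [DvH, Sect. 3].

**5.1.1. Lemma.** *Let $s'$ be a horizontal section of $\mathcal M'$ which is fixed by $\operatorname{Aut}(\bar F/F)$ and satisfies $\phi^ns'=p^as'$ for some $n>0$ and $a\in\mathbb Z$. Then $s'$ comes from a horizontal section of $\mathcal M$.*

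*Proof:* Let $S_F$ be the $p$-adic completion of $W[[t]]_{(p)}$, and let $S':=W(\bar F)[[t-[\bar t]]]$. We use the Frobenius lifts with $t\mapsto t^p$. Taylor expansion gives a map $S_F\to S'$ which lifts $i$ and is compatible with them. Let $\Lambda$ be the perfection of $A'$. The Frobenius lifts give compatible embeddings $S_F\subseteq W(F^{\rm perf})$ and $S'\subseteq W(\Lambda)$.

As $t$ is a $p$-basis of both $F$ and $A'$, we have $F^{\rm perf}\cap A'=F$ in $\Lambda$. By successive approximation, $W(F^{\rm perf})\cap S'=S_F$.

By Hensel's lemma, $i$ extends to a section $\tilde\imath:\bar F\to\Lambda$ of the residue map. Over $\Lambda$, the isocrystal $\mathcal M'$ is the pull back of $\mathcal M_{\bar F}$ along $\tilde\imath$. As $\Lambda$ is a perfect domain, the Dieudonné–Manin decomposition shows that all solutions of $\phi^nx=p^ax$ over $\Lambda$ come from $\bar F$. Hence $s'=\tilde\imath(s)$, where $s$ is the value of $s'$ at the closed point.

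The element $s$ is fixed by $\operatorname{Aut}(\bar F/F)$, so it is defined over $W(F^{\rm perf})[1/p]$. Therefore $s'$ is defined over $S_F[1/p]$. It is horizontal there, and the full faithfulness theorem applies. $\square$

**5.1.2. Lemma.** *Suppose that $\mathcal M'\cong\bar F\widehat\otimes\mathcal M_0$, where $\mathcal M_0$ is an $F$-isocrystal over $A$ with unipotent connection. Then $\mathcal M$ has constant Newton polygon.*

*Proof:* We use induction on the rank. If the connection of $\mathcal M_0$ is trivial, then $\mathcal M'$ is constant. Its slope projectors descend to $\mathcal M$ by Lemma 5.1.1. The resulting summands are generically isoclinic, hence everywhere isoclinic by Grothendieck's specialization theorem.

Otherwise, let $\mathcal E$ be the algebra of horizontal endomorphisms of $\mathcal M_0$, and let $\mathfrak n$ be the nilradical of its centre. It is stable under $\phi$. The Tannakian monodromy group of the connection is unipotent and non-trivial. The Lie algebra of its centre lies in $\mathfrak n$, so $\mathfrak n\neq0$.

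The algebra of horizontal endomorphisms of $\mathcal M'$ is $\mathcal E\otimes W(\bar F)$. Indeed, formal horizontal sections commute with extension of scalars. Moreover, a combination of such sections with coefficients linearly independent over $B(k)$ is bounded only if each section is bounded.

There are two semilinear actions of $\operatorname{Aut}(\bar F/F)$ on $\mathcal M'$, coming from $\mathcal M$ and from $\mathcal M_0$. They differ by horizontal automorphisms, which commute with $\mathfrak n$. So both actions fix $\mathfrak n$. By Dieudonné–Manin, $\mathfrak n$ is spanned by elements to which Lemma 5.1.1 applies. Hence $\mathfrak n$ acts on $\mathcal M$. The $F$-isocrystals $\mathfrak n\mathcal M$ and $\mathcal M/\mathfrak n\mathcal M$ have smaller rank and satisfy the hypothesis of the Lemma. $\square$

**5.1.3. Proof of Proposition 5.1.** Let $\mathcal X$ be the pull back to $A$ of the universal $p$-divisible group. Then $\gamma^*\mathcal X\cong\mathcal X$ for $\gamma\in\Gamma$.

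The group $H$ is of the form $\mathcal G_k^{\mathfrak e}$ for the $p$-divisible group $\mathbb Q_p/\mathbb Z_p\times H$. So by Theorem A and Lemma 3.6, an element of $F$ fixed by an open subgroup of $\Gamma$ lies in $k$. Let $\tilde\Gamma$ be the group of automorphisms of $\bar F$ that extend elements of $\Gamma$. Taking symmetric functions and $p$-th powers, we get:

**(∗∗)** *An element of $\bar F$ with finite $\tilde\Gamma$-orbit lies in $k$.*

*The group $\mathcal X_{\bar F}$ is defined over $k$.* Choose $b$ such that $\mathcal X_{\bar F}$ is determined by its $p^b$-torsion [Oo, Sect. 1]. A basis of the Hopf algebra of $\mathcal X_F[p^b]$ gives an $F$-point $x$ of the finite type $k$-scheme of Hopf algebra structures on a fixed vector space. The general linear group $G$ of this vector space acts on the scheme.

Let $X$ be the closure of the image of $G_F\cdot x$. A $G$-invariant rational function on $X$ is defined at $x$. Its value there is fixed by $\Gamma$, so it lies in $k$, and the function is constant. By Rosenlicht's theorem $X$ has an open orbit, and this orbit contains $x$. Thus $\mathcal X_{\bar F}[p^b]$ is defined over $k$. Truncated Barsotti–Tate groups over $k$ extend to $p$-divisible groups [Il, Thm. 4.4]. So $\mathcal X_{\bar F}\cong D_{0,\bar F}$ for some $D_0$ over $k$.

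*The deformation $i^*\mathcal X$ is defined over $k$.* It is classified by a morphism $f'$ from $H_{\bar F}$ to the deformation space of $D_{0,\bar F}$. Let $g\in\tilde\Gamma$ extend $\gamma^*$. As $\gamma$ is a group automorphism of $H$, we have $(g\widehat\otimes\gamma^*)\circ i=i\circ\gamma^*$. Hence
$$g(f')=j\circ f'\circ\gamma^{-1}\quad\text{for some }j\in\operatorname{Aut}(D_{0,\bar F})=\operatorname{Aut}(D_0).$$
Both $\Gamma$ and $\operatorname{Aut}(D_0)$ act on infinitesimal neighbourhoods through finite groups. So each coefficient of $f'$ has a finite orbit, and it lies in $k$ by (∗∗). Thus $i^*\mathcal X\cong\bar F\widehat\otimes\mathcal X_0$ for a $p$-divisible group $\mathcal X_0$ over $A$.

*Conclusion.* As $i$ factors through $F$, the group $\mathcal X_0$ has constant Newton polygon. Up to isogeny it is therefore a successive extension of constant groups [OZ, Thm. 2.1 and Sect. 1]. By Lemma 5.1.2, $\mathcal X$ has constant Newton polygon.

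For such a family over an excellent base, the locus where the geometric fibre is isomorphic to $D_0$ is closed [Oo, Thm. 2.2]. It contains the generic point, so it is all of $\operatorname{Spec}A$. $\square$

**5.2. Reduction to case 1.7 (i).** Assume 1.7 (ii). By Proposition 5.1, $\mathcal F_k$ is geometrically constant. Let $\mathfrak e$ be its envelope. As we saw in 5.1.3, every function on $\mathcal F_k$ invariant under an open subgroup of $\Gamma$ is constant. So the morphism (2) is constant on $\mathcal F_k$. By the minimality of $\mathfrak e$ we get $\mathfrak w=0$. Thus 1.7 (i) holds.

**5.3. End of the proof.** Assume 1.7 (i). By Theorem A we have $\mathcal F_k=\mathcal G_k^{\mathfrak e}$. View $\mathcal D^3$ inside the deformation space of $D^3$, with $\Gamma$ acting diagonally. Let $\mathcal Z\subseteq\mathcal D_O^3$ be the graph of the group law. It is $\Gamma$-stable.

By Lemma 2.3, the law of $\mathcal F_k$ induces a morphism $\mu:\mathcal U_{\mathfrak e,k}^2\to\mathcal U_{\mathfrak e,k}$ of perfections. The stabilizer $\mathcal S$ of $\mathcal Z_k$, in the sense of 3.1, is contained in the graph of $\mu$, because $\mathcal Z_k$ contains the origin. So $\mathcal S$ projects isomorphically onto a closed subgroup of $\mathcal U_{\mathfrak e,k}^2$. By Proposition 3.4, and by Lemma 2.5 applied to $\mathfrak e\oplus\mathfrak e$, this subgroup is everything.

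Hence the graph of $\mu$ is a subgroup, that is, $\mu$ is a homomorphism. From $\mu(u,1)=u=\mu(1,u)$ we get $\mu(u,u')=uu'=u'u$. By 2.1 (iv), $\mathfrak e$ is abelian. Moreover $\mathcal Z_k=\mathcal G_k^{\mathfrak f}$, where
$$\mathfrak f:=\{(v,v',v+v'):v,v'\in\mathfrak e\}.$$

The ring of $\mathcal Z$ is a power series ring over $O$, so all components of $\mathcal Z$ contain $\mathcal Z_k$. By Theorem A, $\mathcal Z$ is stable under $\mathcal U_{\mathfrak f}$. As it contains $(z,z,z)$, the orbit map has values in $\mathcal F$, and $(uz)*(u'z)=uu'z$.

The homomorphism $\mathcal U_{\mathfrak e,O}\to\mathcal F$ is faithfully flat, since this holds over $k$. Therefore $\mathcal F=\mathcal G_z^{\mathfrak e}$, and the rule determines the law, which is commutative. Finally, $\mathcal F$ is $p$-divisible because $\mathcal F_k$ is. $\square$

## 6. Applications to Traverso strata

**6.1. Comparison with [Va].** Let $E$ satisfy the axioms [Va, 1.4 (i), (ii)], and put $\mathfrak e:=E[1/p]$. The Lie subisocrystals obtained in this way are exactly those with $\mathfrak e^2=0$.

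At an $\mathcal O_C$-point of $\mathcal G_k^E$, the Frobenius of the Dieudonné module is $(1+n)\phi$ with $n\in E\otimes W(\mathcal O_C)$. The formula in the proof of [Va, Lemma 3.1 (b)] trivializes it by an element of $1+E\otimes W(\mathcal O_C)$. The connection has coefficients in $E$ [Va, Prop. 2.6 (a)], so the Taylor isomorphism which gives the rigidification also has values in $1+E$. Hence the point belongs to $\mathcal U_{\mathfrak e}(\mathcal O_C)$. Comparing dimensions, we get $\mathcal G_k^E=\mathcal G_k^{\mathfrak e}$. Vasiu's group law is canonical, hence $\Gamma_0$-invariant. By Theorem C it is ours.

Suppose that the axioms [Va, 1.4 (iii), (iv)] also hold, for a point $z\in\mathcal D(W)$. Taking determinants in axiom (iv), we see that $(\mathfrak e,z)$ is admissible. By [Va, 1.6 (iii)], the $W$-points of Vasiu's lift $\mathcal G^E$ have periods in $V$. So $\mathcal G^E=\mathcal G_z^{\mathfrak e}$ as formal subschemes, by (∗) in 4.3.

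**6.2. Proof of 1.8 (a).** The Lie algebra $L_-$ is abelian if and only if $m\le2$. If it is abelian, the law of 1.2 is invariant under $\operatorname{Aut}(D)$. The converse follows from Theorem C. $\square$

**6.3. Proof of 1.8 (b).** Suppose that $1<j<m$ and that $M_j$ is not simple. Then $M_j$ has infinitely many simple subisocrystals $\ell$. For each of them,
$$\mathfrak e_\ell:=\operatorname{Hom}(M_1,\ell)\oplus\operatorname{Hom}(M_j/\ell,M_m)\oplus\operatorname{Hom}(M_1,M_m)$$
has square zero.

Assume that $\mathcal C_k$ has a group law for which all $\mathcal G_k^{\mathfrak e_\ell}$ are subgroups. The graph of its squaring map contains the subschemes $\mathcal G_k^{\mathfrak f_\ell}$ of $\mathcal C_k^2$, where $\mathfrak f_\ell:=\{(v,2v):v\in\mathfrak e_\ell\}$. The reduced closure of their union is $\Gamma_0$-stable. By Theorem A, each of its finitely many irreducible components has the form $\mathcal G_k^{\mathfrak f}$.

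One such $\mathfrak f$ contains $\mathfrak f_\ell$ and $\mathfrak f_{\ell'}$ with $\ell\ne\ell'$. Choose $v\in\mathfrak e_\ell$ and $v'\in\mathfrak e_{\ell'}$ with $w:=[v,v']\neq0$. Then $w\in\operatorname{Hom}(M_1,M_m)$. So $\mathfrak f$ contains $(w,4w)$ and $(w,2w)$, and hence $(0,w)$. Thus the fibre of $\mathcal G_k^{\mathfrak f}$ over the origin of the first factor has positive dimension. This is impossible inside a graph.

Now let $D$ be a product of isoclinic groups, with $M_2,\dots,M_{m-1}$ simple. Put
$$X_{ij}:=\mathcal G_k^{\operatorname{Hom}(M_i,M_j)},\qquad X:=\prod_{i<j}X_{ij}.$$
Consider the sets $\Delta$ of pairs $i<j$ in which no index occurs both as a first and as a second entry. For such a set, $\mathfrak e_\Delta:=\bigoplus_\Delta\operatorname{Hom}(M_i,M_j)$ has square zero, and addition identifies $\prod_\Delta X_{ij}$ with $\mathcal G_k^{\mathfrak e_\Delta}$ [Va, 4.2.1 and 4.3].

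These maps to $\mathcal C_k$ are defined on coordinate subspaces of $X$, and they agree on intersections. So they extend, monomial by monomial, to a morphism $X\to\mathcal C_k$. The tangent space of $\mathcal C_k$ is the direct sum of those of the $X_{ij}$ [Va, 4.2.1 and 5.1]. Hence this morphism is an isomorphism, and we transport the law of $X$ to $\mathcal C_k$.

It remains to see that every $\mathfrak e$ of square zero lies in some $\mathfrak e_\Delta$. The subisocrystal $M':=\mathfrak eM[1/p]$ is killed by $\mathfrak e$. We can take
$$\Delta:=\{(i,j):\ i<j,\ M_i\not\subseteq M',\ M_j\cap M'\ne0\}.$$
This set has the required property because the intermediate $M_i$ are simple. $\square$

**6.4. Proof of 1.8 (c).** Suppose that a lift as in the statement exists. We enlarge $O$, pass to an irreducible component of dimension $c(L_-)+1$ which has an $O$-point $z$, and shrink $\Gamma$. By Theorem B this component is $\mathcal G_z^{L_-}$, and $(L_-,z)$ is admissible.

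Weakly admissible filtered isocrystals form an abelian tensor category with strict morphisms. Hence the subspaces $L_-^j\cdot M[1/p]$ are subobjects, and their graded pieces $M_i$ are weakly admissible. For $i<j$, the object $\operatorname{Hom}(M_i,M_j)$ is a subquotient of $L_-$. Its $\mathrm{Fil}^1$ has dimension
$$\alpha_i(1-\alpha_j)\dim M_i\dim M_j,$$
and it must vanish. So $D$ has at most one slope in $(0,1)$.

If $\Gamma$ is open in $\operatorname{Aut}(D)$, then $\mathfrak g$ spans $\bigoplus_i\operatorname{End}(M_i)$. By 1.6 (c), each $\operatorname{End}(M_i)_K$ equals its $\mathrm{Fil}^0$. So $\alpha_i(1-\alpha_i)=0$ for all $i$, and $D$ is ordinary. For ordinary $D$, the space $\mathcal D$ itself is a lift stable under $\operatorname{Aut}(D)$.

Finally, suppose that $D$ has at most one slope in $(0,1)$. Then $D$ is the product of its étale, local-local, and multiplicative parts, and these are isoclinic. Let $z\in\mathcal D(W)$ be a product of lifts of them. Then $L_-$ is a direct summand of the filtered isocrystal $\operatorname{End}(M)[1/p]$, and its $\mathrm{Fil}^1$ vanishes by the formula above. So $(L_-,z)$ is admissible. By 1.6 (b), $\mathcal G_z^{L_-}$ is a smooth lift of $\mathcal C_k$. It is $\Gamma_0$-stable, because $\Gamma_0$ fixes $z$. $\square$
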